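\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Stability of complete hypersurfaces]{Stability of complete hypersurfaces with constant $r$-th anisotropic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
He and Li characterized the Wulff shape of $F$ as the only stable closed hypersurface in $\R^{n+1}$ whose anisotropic curvature $H^F_{r+1}$ is constant. We extend this, for every $n$, $r$ and $F$, to admissible proper hypersurfaces with embedded ends. The curvature may grow like $e^{o(|X|)}$ if $r\le1$ and like $o(|X|^{2/(r-1)})$ if $r\ge2$. It is unrestricted if $r=0$ and $F$ is even. The condition for $r\ge2$ is sharp: when $n-r\ge16$ we construct noncompact, properly embedded, stable hypersurfaces with constant $H_{r+1}>0$ whose curvature is of order $|X|^{2/(r-1)}$.
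\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$ and a smooth positive function $F$ on $S^n$ for which $A_F=D^2F+F1$ is positive definite. Put $\phi(x)=F(x)x+(\operatorname{grad}_{S^n}F)_x$. The convex hypersurface $W_F=\phi(S^n)$ is the Wulff shape.

For an immersion $X\colon M\to\R^{n+1}$ of a connected $n$-manifold without boundary, with unit normal $\nu$, we write
\[
h=d\nu,\qquad S_F=d(\phi\circ\nu)=A_F(\nu)\,h .
\]
The elementary symmetric functions of the eigenvalues of $S_F$ are denoted by $\sigma_j$, and $H_j^F=\sigma_j/\binom nj$. Thus $S_F=I$ on $W_F$ with its outer normal. The convention of \cite{HL} is obtained by replacing $\nu$ with $-\nu$ and $F(x)$ with $F(-x)$.

Let $0\le r\le n-1$. The immersions with constant $H^F_{r+1}$ are the critical points of
\[
\mathscr A_{r,F}=\int_MF(\nu)\sigma_r\,dA
\]
under compactly supported variations that preserve volume. The second variation with normal speed $\psi$ is $(r+1)Q(\psi)$, where $Q$ is the quadratic form in \eqref{J} below. One calls $X$ \emph{stable} if $Q(\psi)\ge0$ for all $\psi\in C_c^\infty(M)$ with $\int_M\psi\,dA=0$. The \emph{index} is the supremum of the dimensions of the subspaces of $C_c^\infty(M)$ on which $Q$ is negative definite. It is at most one if $X$ is stable.

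Extending results of Barbosa--do Carmo \cite{BdC}, Alencar--do Carmo--Rosenberg \cite{AdR} and Palmer \cite{Pa}, He and Li obtained:

\begin{theorem}[\cite{HL}]\label{HLthm}
A closed hypersurface with constant $H^F_{r+1}$ is stable exactly when it is a translate of a homothetic copy of $W_F$.
\end{theorem}

Linear combinations of the $H_j^F$ on closed hypersurfaces were treated later in \cite{Ro,SLV}. Much less is known when $M$ is only complete. For $F\equiv1$ and $r=0$, do Carmo asked whether a complete noncompact stable hypersurface of constant mean curvature must be minimal. This is known for $n\le6$; see Wang \cite{Wa} and the references there. In arbitrary dimension, Ilias, Nelli and Soret \cite{INS} settled the properly embedded case with bounded curvature, and Niu removed the curvature bound:

\begin{theorem}[\cite{Niu}]\label{Niuthm}
A noncompact properly embedded hypersurface of $\R^{n+1}$ with constant mean curvature and finite index is minimal.
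\end{theorem}

For $F\equiv1$ and $r=1$ there are nonexistence results under polynomial growth of $\int\sigma_1$, due to Elbert \cite{El} and Alencar, Santos and Zhou \cite{ASZ}. For $r=0$, $n\le6$ and $A_F$ close to the identity, Pontuale \cite{Po} showed that a noncompact stable hypersurface has only one end.

We call $X$ \emph{admissible} if $\sigma_1,\dots,\sigma_{r+1}$ are positive. This is the usual ellipticity condition. Reversing $\nu$ and replacing $F(x)$ by $F(-x)$ changes the sign of $S_F$. Up to this change, a hypersurface with constant $H^F_{r+1}$ is automatically admissible if it is closed, if $r=0$ and $H_1^F\ne0$, or if $r=1$ and $H_2^F>0$. We say that $X$ has \emph{embedded ends} if it is proper and is injective outside a compact set. Our main result is the following.

\begin{theorem}\label{main}
Let $0\le r\le n-1$, and let $X\colon M\to\R^{n+1}$ be an admissible immersion with embedded ends and constant $H^F_{r+1}$. Assume one of the following, the limits being taken as $|X|\to\infty$:
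\begin{enumerate}
\item[(i)] $r=0$ and $F(-x)=F(x)$;
\item[(ii)] $r\le1$ and $\log(1+|h|)=o(|X|)$;
\item[(iii)] $r\ge2$ and $|h|=o(|X|^{2/(r-1)})$.
\end{enumerate}
Then $X$ has finite index if and only if $M$ is closed. Moreover, $X$ is stable if and only if $X(M)$ is a translate of a homothetic copy of $W_F$.
\end{theorem}

It is natural to hope that the hypothesis at infinity can simply be dropped. This is false, even for embeddings and $F\equiv1$.

\begin{theorem}\label{example}
Let $F\equiv1$, $r\ge2$ and
\begin{equation}\label{JL}
n-r>2+\frac{4r}{r-1}+4\sqrt{\frac r{r-1}} .
\end{equation}
There is an admissible proper embedding of $\R^{n-r}\times S^r$ into $\R^{n+1}$ with $\sigma_{r+1}=1$ such that $Q(\psi)\ge0$ for all compactly supported $\psi$. Near infinity, $|h|$ lies between two positive multiples of $|X|^{2/(r-1)}$.
\end{theorem}

\begin{remark}
For closed $M$ the conditions at infinity are void, so Theorem \ref{main} contains Theorem \ref{HLthm}, which is used in its proof. Case (i) with $F\equiv1$ contains Theorem \ref{Niuthm}. No area growth and no pinching of $F$ is assumed.

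Condition \eqref{JL} holds if $n-r\ge16$, and also if $n-r\ge11$ and $r\ge7$. In the range \eqref{JL}, the symbol $o$ in (iii) cannot be replaced by $O$, and the analogue of do Carmo's question for $H_{r+1}$ has a negative answer. We do not decide whether the growth condition in (ii) is needed, nor do we settle do Carmo's original question for immersions.
\end{remark}

\begin{remark}
The idea of weighting the area by a distance whose integral is bounded by ambient volume comes from \cite{Niu}, where the distance is the inscribed radius. The comparison of neighbouring sheets goes back to work such as \cite{MT}. Niu's differential inequality rests on Euclidean reflections, which are not available for general $F$. We use instead the distance to the next sheet with the \emph{same} orientation in cases (ii) and (iii), and a Hardy inequality on the space of chords in case (i). The examples are modelled on the stable radial solutions of $-\Delta\rho=\rho^r$ in $\R^{n-r}$, and \eqref{JL} is the Joseph--Lundgren condition for that equation \cite{JL,Fa}.
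\end{remark}

\section{Preliminaries}

In \S\S2--4, $X$ is admissible and is dilated so that $\sigma_{r+1}=1$. We abbreviate $F(\nu)$ and $A_F(\nu)$ to $F$ and $A$. Derivatives on $M$ are written $\nabla$, and Euclidean derivatives $D$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $F$. Put
\[
P_r=\sum_{j=0}^r(-1)^j\sigma_{r-j}S_F^j,\qquad T=P_rA,\qquad q=\tr(P_rS_F^2),
\]
\begin{equation}\label{J}
J\psi=\DIV(T\nabla\psi)+\tr(Th^2)\psi,\qquad Q(\psi)=-\int_M\psi J\psi\,dA .
\end{equation}
We use the following pointwise facts from \cite{HL}. The tensor $T$ is symmetric, $\sum_j\nabla_j(P_r)_{ji}=0$, the covariant derivative of $A_F$ on $S^n$ is totally symmetric, and
\[
\tr P_r=(n-r)\sigma_r,\qquad JF=q=\sigma_1\sigma_{r+1}-(r+2)\sigma_{r+2}.
\]
The differential of $\sigma_{r+1}$ at $S_F$ is $\tr(P_r\,\cdot)$. If $\dot A[v]$ denotes the covariant derivative of $A_F$ at $\nu$ in the direction $v$, these facts give
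\begin{equation}\label{divT}
\DIV(T\nabla f)=\tr(T\nabla^2f)+\tr\big(P_r\dot A[\nabla f]\,h\big).
\end{equation}
Define
\[
d\mu=F\,dA,\qquad |\nabla f|_T^2=F\langle T\nabla f,\nabla f\rangle,\qquad \mathcal Lf=F^{-1}\DIV(F^2T\nabla f).
\]
Then $\mathcal L$ is symmetric with respect to $\mu$, and $JF=q$ yields
\begin{equation}\label{conj}
J(Ff)=\mathcal Lf+qf,\qquad Q(Ff)=\int_M\big(|\nabla f|_T^2-qf^2\big)\,d\mu .
\end{equation}

The operator $S_F$ is similar to the symmetric operator $U=A^{1/2}hA^{1/2}$. If $P$ is defined from $U$ as $P_r$ is from $S_F$, then $T=A^{1/2}PA^{1/2}$ and $q=\tr(PU^2)$.

Let $\Gamma$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_{r+1}>0$. By G{\aa}rding's theory \cite{G}, $\Gamma$ is a component of $\{\sigma_{r+1}>0\}$, and $P>0$ on $\Gamma$. Furthermore, for $U\in\Gamma$ and symmetric $V$, the roots of $t\mapsto\sigma_{r+1}(V-tU)$ are real. They are all positive exactly when $V\in\Gamma$, and all nonnegative exactly when $V\in\overline\Gamma$.

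\begin{lemma}\label{alg}
Let $U,U'\in\Gamma$ satisfy $\sigma_{r+1}(U)=\sigma_{r+1}(U')=1$, and evaluate $P$, $q$, $\sigma_j$ at $U$.
\begin{enumerate}
\item[(a)] $\sigma_1\ge1$, $\sigma_r\le\sigma_1^r$ and $q\ge\sigma_1/n$.
\item[(b)] $\sigma_1^{-1}I\le P\le n\sigma_rI$.
\item[(c)] If $r\ge1$ and $|U|,|U'|\le K$ with $K\ge1$, then
\[
\tr\big(P(U'-U)\big)\ge cK^{-r-3}|U'-U|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Newton--Maclaurin inequalities. In particular, $H_{r+2}\le H_1H_{r+1}$ gives $q\ge(r+1)\sigma_1/n$.

The upper bound in (b) follows from the trace of $P$. For a unit vector $v$ we have $\sigma_{r+1}(U-tv\otimes v)=1-t\langle Pv,v\rangle$. Hence $U-tv\otimes v$ stays in $\Gamma$ for $0\le t<1/\langle Pv,v\rangle$. Its trace $\sigma_1-t$ is then positive, which gives the lower bound.

For (c), write $\sigma_{r+1}(U'-tU)=\prod_i(t_i-t)$. Then $t_i>0$, $\prod t_i=1$ and $\sum t_i=\tr(PU')\le CK^{r+1}$. With $\tau=\max|t_i-1|$ we get
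\[
\tr\big(P(U'-U)\big)=\sum_i(t_i-1-\log t_i)\ge cK^{-r-1}\tau^2 .
\]
Both matrices $\tau U\pm(U'-U)$ lie in $\overline\Gamma$. As $r\ge1$, they have $\sigma_1,\sigma_2\ge0$, so the norm of each is at most its trace. Therefore $|U'-U|\le\tau\sigma_1\le CK\tau$.
\end{proof}

For a smooth function $\eta\ge0$ on $\R^{n+1}$, put $[\eta]=|D\eta|^2+\eta|D^2\eta|$.

\begin{lemma}\label{cut}
On $M$ we have $|\nabla\eta|_T^2\le C\sigma_r[\eta]$ and $|\mathcal L\eta^2|\le\frac18q\eta^2+C\sigma_r[\eta]$.
\end{lemma}

\begin{proof}
The first inequality follows from Lemma \ref{alg}(b). That lemma also gives $|PU|^2\le n\sigma_rq$, so $|Th|+|hP_r|\le C\sqrt{\sigma_rq}$. For an ambient function $\zeta$ we have $\nabla^2\zeta=D^2\zeta-\langle D\zeta,\nu\rangle h$, and $\nabla F=h(\operatorname{grad}_{S^n}F)$. Thus \eqref{divT} implies
\[
|\mathcal L\zeta|\le C\sigma_r|D^2\zeta|+C\sqrt{\sigma_rq}\,|D\zeta| .
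\]
Take $\zeta=\eta^2$ and apply Young's inequality.
\end{proof}

Suppose now that $M$ is noncompact, with embedded ends and finite index. Then $Q\ge0$ outside a compact set, since otherwise there would be infinitely many disjointly supported functions with $Q<0$. Choose $R_0$ large, and let $E$ be an unbounded component of $\{|X|>R_0\}$. We identify $E$ with its image. It is a connected embedded hypersurface, closed in $\R^{n+1}\setminus\overline B_{R_0}$, and
\begin{equation}\label{stab}
\int_Eqf^2\,d\mu\le\int_E|\nabla f|_T^2\,d\mu
\end{equation}
for every Lipschitz function $f$ with compact support in $E$. We call $E$ a \emph{stable end}.

\section{Integral estimates on a stable end}

\subsection*{The distance between equally oriented sheets}

Here $r$ and $F$ are arbitrary. For large $R$, set
\[
K=K(R)=R+\sup_{E\cap B_{R+2}}|h|,\qquad E_R=E\cap\{R_0+1<|x|<R+1\}.
\]
The symbol $O_*(f)$ stands for a quantity bounded in norm by $K^Nf$, with $N$ depending only on $n$. Constants depending on $F$ are absorbed because $K\ge R$ is large.

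Let $x\in E_R$ and regard $\nu(x)$ as vertical. Near each point close to $x$, $E$ is a graph over a disc of radius $c/K$ in its tangent plane. Since $E$ is embedded and $|h|\le K$, the tangent planes at two such points at distance $\ell\le2K^{-3}$ make an angle at most $C\sqrt{K\ell}$; otherwise the two graphs would cross. Hence $E\cap B_{2K^{-3}}(x)$ is contained in finitely many disjoint graphs over one disc of radius $c/K$ in $T_xE$. They have slope at most $1/10$ and second derivatives at most $CK$. We call these graphs \emph{sheets}, and call a sheet \emph{positive} if its normal points upward.

Let $\psi(x)>0$ be the minimum of $K^{-3}$ and the distance from $x$ to the positive sheets lying above the sheet of $x$. The sheets are ordered by height, so only the lowest of these matters. Thus $\psi$ is locally Lipschitz. Where $\psi<K^{-3}$, it is locally the distance to a single sheet, and so it is smooth.

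\begin{lemma}\label{vol}
$\int_{E_R}\psi\,dA\le CR^{n+1}$.
\end{lemma}

\begin{proof}
The map $(x,t)\mapsto x+t\nu(x)$, defined for $x\in E_R$ and $0<t<\psi(x)$, has Jacobian at least $1/2$ and values in $B_{R+2}$. Suppose two different points $(x,t)$ and $(x',t')$ have the same image $p$. Then $x$ and $x'$ lie on different sheets, because $t,t'<K^{-3}$.

If both sheets were positive, $p$ would lie above both. The normal segment starting on the lower sheet would then cross the upper one, contrary to the definition of $\psi$. So $\nu(x)$ and $\nu(x')$ are almost opposite. Hence the map is at most two-to-one, and the area formula gives the claim.
\end{proof}

\begin{lemma}\label{jac}
Where $\psi<K^{-3}$, we have $J\psi\le O_*(\psi^2+|\nabla\psi|^2)$.
\end{lemma}

\begin{proof}
Let $y=x+\psi\nu(y)$ be the nearest point on the next positive sheet. Let $p$ be the projection of $\nu(y)$ to $T_xE$, and put $\theta=|p|$. Then $\nabla\psi=-p$.

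Denote by $h',A',U'$ the tensors $h,A,U$ at $y$, carried to $T_xE$ by parallel transport along the short geodesic of $S^n$ from $\nu(y)$ to $\nu(x)$. This transport differs from orthogonal projection by $O(\theta^2)$. The Euclidean Hessian at $x$ of the distance to the sheet of $y$ is $-h_y(I-\psi h_y)^{-1}$ on $\nu(y)^\perp$, and it annihilates $\nu(y)$. Therefore
\[
\nabla^2\psi=h-h'-\psi h'^2+O_*(\psi^2+\theta^2),\qquad A'=A+\dot A[p]+O(\theta^2).
\]
Put $\Theta=|h'-h|$. From \eqref{J} and \eqref{divT},
\[
J\psi=-\tr\Big(P_r\big(A(h'-h)+(A'-A)h\big)\Big)+O_*(\psi^2+\theta^2+\psi\Theta).
\]
The trace on the right is the differential of
\[
(A,h)\mapsto\sigma_{r+1}(Ah)=\sigma_{r+1}(A^{1/2}hA^{1/2})
\]
applied to $(A'-A,h'-h)$. Since $U=A^{1/2}hA^{1/2}$ is linear in $h$, the difference $U'-U$ agrees with its linearization up to $O(K\theta^2+\theta\Theta)$. The chain rule now gives
\begin{equation}\label{Jpsi}
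J\psi=-\tr\big(P(U'-U)\big)+O_*\big((\psi+\theta)(\psi+\theta+\Theta)\big).
\end{equation}

If $r\ge1$, use $\Theta\le C|U'-U|+CK\theta$. By Lemma \ref{alg}(c) and Young's inequality, the first term of \eqref{Jpsi} absorbs the terms containing $|U'-U|$. This proves the lemma in that case.

If $r=0$, the first term vanishes, and it suffices to show that $\Theta=O_*(\psi+\theta)$. Write the two sheets as graphs $u_1<u_2$ over $T_xE$ and dilate by $K$. They solve the same uniformly elliptic quasilinear equation and have bounded $C^2$ norms. So they have bounded $C^3$ norms on a smaller disc. Their difference is a positive solution of a homogeneous linear equation with Lipschitz coefficients. The Harnack inequality and the Schauder estimates \cite{GT} bound its $C^2$ norm near the centre by its value at the centre.

Scaling back, we find $|D^2(u_2-u_1)|=O_*(\psi)$ and $|D^3u_2|=O_*(1)$ near the centre. As $|y-x|=\psi$, it follows that $\Theta=O_*(\psi+\theta)$.
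\end{proof}

Now put
\[
\delta=K^{-N_0},\qquad w=\min\{\psi/F,\ \delta\},
\]
where $N_0\ge4$ will depend only on $n$. On $\{w<\delta\}$, Lemma \ref{jac}, \eqref{conj} and the lower bound in Lemma \ref{alg}(b) give $\mathcal Lw+qw\le O_*(w^2+|\nabla w|_T^2)$. Since $q\ge1/n$, we can fix $N_0$ so that
\begin{equation}\label{super}
\mathcal Lw\le-\frac12qw+\frac1{2\delta}|\nabla w|_T^2\qquad\text{on }\{w<\delta\}.
\end{equation}

\begin{proposition}\label{weighted}
For all large $R$ and every smooth $\eta\ge0$ with compact support in $\{R_0+1<|x|<R+1\}$,
\[
\int_Eqw\eta^2\,d\mu\le C_0\int_E\sigma_rw[\eta]\,d\mu ,
\]
where $C_0$ depends only on $n$ and $F$.
\end{proposition}

\begin{proof}
All integrals are taken with respect to $\mu$. Let $G=\delta w-w^2/2$, so that $0\le G\le\delta w$. Multiply \eqref{super} by $(\delta-w)\eta^2$ and integrate by parts. This is justified by first using $(\delta-\epsilon-w)^+\eta^2$ and letting $\epsilon\to0$. We obtain
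\[
\int\eta^2|\nabla w|_T^2+\int G\,\mathcal L\eta^2\le-\frac12\int qw(\delta-w)\eta^2+\frac12\int\eta^2|\nabla w|_T^2 .
\]
Hence
\[
\int\eta^2\big(|\nabla w|_T^2+qw(\delta-w)\big)\le2\delta\int w|\mathcal L\eta^2| .
\]
On the other hand, \eqref{stab} with $f=w\eta$ gives
\[
\int qw^2\eta^2\le2\int\eta^2|\nabla w|_T^2+2\delta\int w|\nabla\eta|_T^2 .
\]
Add twice the former inequality to the latter and divide by $\delta$. This gives
\[
\int qw\eta^2\le4\int w|\mathcal L\eta^2|+2\int w|\nabla\eta|_T^2 ,
\]
and Lemma \ref{cut} completes the proof.
\end{proof}

\subsection*{An area bound when $r=0$ and $F$ is even}

For $r=0$ we have $T=A$ and $q=|U|^2\ge c(1+|h|^2)$. So \eqref{stab} implies
\begin{equation}\label{stab0}
\int_E(1+|h|^2)f^2\,dA\le C\int_E|\nabla f|^2\,dA .
\end{equation}
Since $\R^{n+1}\setminus\overline B_{R_0}$ is simply connected, $E$ separates it into two regions. Let $\Omega$ be the region out of which $\nu$ points.

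\begin{proposition}\label{areabound}
If $r=0$ and $F$ is even, then $\area(E\cap B_1(p))\le C$ whenever $|p|>R_0+3$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Hardy inequality for pairs of points.} Fix $e\in S^n$ and $0<\beta<1$. Let $\mathcal P$ be the set of pairs $(x,y)$ of points of $E\cap B_3(p)$ with
\[
y=x+\ell e,\quad \ell>0,\qquad \langle\nu(x),e\rangle<0<\langle\nu(y),e\rangle .
\]
This is an $n$-manifold, with the projection $z\in e^\perp$ as local coordinate. Near a pair, $E$ consists of two graphs $u_-(z)<u_+(z)$, and $\ell=u_+-u_-$.

Extend $F$ to be homogeneous of degree one, and put $g(\xi)=F(e-\xi)$ for $\xi\in e^\perp$. Then $D^2g>0$. Because $F$ is even, the equation $\sigma_1=1$ on the two graphs reads
\[
-\DIV Dg(Du_+)=1,\qquad \DIV Dg(Du_-)=1 .
\]
Thus $V=Dg(Du_+)-Dg(Du_-)$ satisfies $\DIV V=-2$. Where $|\langle\nu,e\rangle|\ge\beta/2$ at both points, we have $\langle V,D\ell\rangle\ge c_\beta|D\ell|^2$ and $|V|\le C_\beta|D\ell|$. If $\omega$ is Lipschitz with compact support in this part of $\mathcal P$, then
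\begin{equation}\label{hardy}
2\int_{\mathcal P}\frac{\omega^2}{\ell}\,dz=\int_{\mathcal P}\Big(\frac{2\omega}{\ell}\langle V,D\omega\rangle-\frac{\omega^2}{\ell^2}\langle V,D\ell\rangle\Big)dz\le C_\beta\int_{\mathcal P}|D\omega|^2\,dz .
\end{equation}

\emph{Step 2: the test function.} Let $0\le\eta\le1$ be Lipschitz and supported in $\overline B_2(p)$. Let $0\le\chi\le1$ be smooth, equal to $0$ on $[0,\beta/2]$ and to $1$ on $[\beta,1]$. Put $\alpha=\eta\,\chi(|\langle\nu,e\rangle|)$ on $E$, and
\[
\omega(x,y)=\Big(\min\{\alpha(x),\alpha(y)\}-\max_{\xi}\alpha(\xi)\Big)^+ .
\]
Here $\xi$ runs over the points of $E$ strictly between $x$ and $y$, and the maximum is $0$ if there are none.

A line parallel to $e$ meets $\operatorname{supp}\alpha$ in finitely many points, each transversally. These points continue to disjoint graphs, so $\omega$ is locally Lipschitz. Its support in $\mathcal P$ is compact: by embeddedness, $x$ and $y$ cannot merge while $\langle\nu(x),e\rangle\le-\beta/2$ and $\langle\nu(y),e\rangle\ge\beta/2$.

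Almost everywhere on $\{\omega>0\}$ we have $D\omega=D\alpha(a)-D\alpha(b)$. Here $a$ is an endpoint realizing the minimum and $b$ is an interior point realizing the maximum; the second term is absent if the maximum is $0$.

The point $a$ determines the pair. Indeed, the sign of $\langle\nu(a),e\rangle$ tells on which side the other endpoint lies, and that endpoint is the first point on this side with $\alpha\ge\alpha(a)$. The point $b$ also determines the pair, since the endpoints are the first points on either side with $\alpha>\alpha(b)$. So on almost every line the sum of $|D\omega|^2$ over pairs is at most four times the sum of $|D\alpha|^2$ over points. By \eqref{hardy} and \eqref{stab0},
\begin{equation}\label{chord}
\int_{\mathcal P}\frac{\omega^2}{\ell}\,dz\le C_\beta\int_E\big(|\nabla\eta|^2+|h|^2\eta^2\big)dA\le C_\beta\int_E|\nabla\eta|^2\,dA .
\end{equation}

\emph{Step 3: counting chords.} Write $m(s)=\area(E\cap B_s(p))$. Let $1\le s<s'\le2$ and $0<\tau\le(s'-s)/2$. Take $\eta=1$ on $B_{s+\tau}(p)$ and $\eta=0$ outside $B_{s'}(p)$, with $|D\eta|\le2/(s'-s)$.

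Consider all $(e,x)$ with $x\in E\cap B_s(p)$ and $\langle\nu(x),e\rangle<0$, equipped with the measure $|\langle\nu,e\rangle|\,dA\,de=dz\,de$. Their total measure is $c_nm(s)$ with $c_n>0$. The ray from $x$ in direction $e$ enters $\Omega$. We distinguish three cases.
\begin{itemize}
\item The open segment from $x$ to $x+\tau e$ lies in $\Omega$. For fixed $e$ these segments are disjoint and lie in $B_3(p)$. So this case has measure at most $C/\tau$.
\item The ray first returns to $E$ at $y=x+\ell e$ with $\ell<\tau$, and $|\langle\nu,e\rangle|<\beta$ at $x$ or at $y$. For fixed $e$, the map $x\mapsto y$ is injective and preserves $z$. By the area formula, this case has measure at most $C\beta^2m(s')$.
\item The ray first returns at $y$ with $\ell<\tau$, and $|\langle\nu,e\rangle|\ge\beta$ at both points. Then $(x,y)\in\mathcal P$ and $\omega(x,y)=1$. By \eqref{chord}, this case has measure at most $C_\beta\tau(s'-s)^{-2}m(s')$.
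\end{itemize}
Choose $\beta$ small, and then $\tau=\epsilon(s'-s)^2$ with $\epsilon$ small. We obtain
\[
m(s)\le\tfrac18m(s')+C(s'-s)^{-2}.
\]
Since $m(2)<\infty$, iteration along the radii $2-2^{-j}$, $j\ge0$, gives $m(1)\le C$.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $M$ is closed, then $J$ is elliptic by Lemma \ref{alg}(b), so the index is finite. The assertion on stability is then Theorem \ref{HLthm}. A stable immersion has finite index. It therefore remains to show that a stable end $E$ cannot exist.

\smallskip
\emph{Case} (i). Proposition \ref{areabound} gives $\area(E\cap B_R)=O(R^{n+1})$. Let $\chi$ be a cutoff that vanishes on $B_{R_0+1}$ and equals $1$ outside $B_{R_0+2}$. By the area bound, $f=\chi e^{-\epsilon|x|}$ may be used in \eqref{stab0}. Hence
\[
\int_Ef^2\,dA\le C_1+C\epsilon^2\int_Ef^2\,dA,
\]
with $C_1$ independent of $\epsilon$. Letting $\epsilon\to0$, we see that $E$ has finite area.

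We show that this is impossible, arguing as in \cite{Po}. The Michael--Simon inequality \cite{MS} for $f^2$, together with \eqref{stab0}, gives
\[
\Big(\int_E|f|^{\frac{2n}{n-1}}dA\Big)^{\frac{n-1}n}\le C\int_E\big(|f||\nabla f|+|h|f^2\big)dA\le C\int_E|\nabla f|^2dA .
\]
Take $p\in E$ with $|p|>R_0+3$, and let $m_j$ be the area of $E\cap B_{1+2^{-j}}(p)$. Linear cutoffs give $m_j\ge c4^{-j}m_{j+1}^{(n-1)/n}$. Since $\inf_jm_j>0$, iteration yields $m_0\ge c'>0$ with $c'$ independent of $p$. As $E$ is unbounded, its area is infinite. This is a contradiction.

\smallskip
\emph{Cases} (ii) \emph{and} (iii). Put $t(s)=s$ in case (ii) and $t(s)=\log s$ in case (iii). For parameters $\lambda>0$ and $R_1$, let
\[
\eta_0(x)=\operatorname{sech}\big(\lambda(t(|x|)-t(R_1))\big).
\]
We claim that $\lambda$ and $R_2\ge R_0+2$ can be chosen, independently of $R_1$, so that
\begin{gather}
C_0\sigma_r[\eta_0]\le\tfrac12q\eta_0^2\quad\text{on }E\cap\{|x|\ge R_2\},\label{absorb}\\
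K(R)^{N_0+2n+1}e^{-2\lambda t(R)}\to0\quad\text{as }R\to\infty .\label{decay}
\end{gather}

In case (ii), Lemma \ref{alg}(a) gives $\sigma_r\le nq$, while $[\eta_0]\le C(\lambda+\lambda^2)\eta_0^2$. So \eqref{absorb} holds for small $\lambda$. Also \eqref{decay} holds, because $\log K(R)=o(R)$.

In case (iii) we have $K(R)=O(R^2)$, so \eqref{decay} holds with $\lambda=N_0+2n+2$. Moreover,
\[
[\eta_0]\le C\lambda^2|x|^{-2}\eta_0^2,\qquad \sigma_r\le nq\sigma_1^{r-1}\le Cq|h|^{r-1}=o(|x|^2)\,q .
\]
Hence \eqref{absorb} holds once $R_2$ is large.

Let $R_1>R_2+2$ and let $R$ be much larger than $R_1$. Apply Proposition \ref{weighted} to $\eta=\chi\eta_0$. Here $0\le\chi\le1$ is supported in $\{R_2\le|x|\le R\}$, equals $1$ on $\{R_2+1\le|x|\le R-1\}$, and has first and second derivatives bounded independently of $R$.

Where $\chi=1$ we absorb the right side by \eqref{absorb}. On the inner transition shell we use $w\le\delta$. On the outer shell we use $\sigma_r\le CK^r$ and Lemma \ref{vol}. This gives
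\[
\int_{E\cap\{R_1-1<|x|<R_1+1\}}w\,d\mu\le C_1\delta\,e^{-2\lambda t(R_1)}+C_1K(R)^{2n+1}e^{2\lambda(t(R_1)-t(R))},
\]
where $C_1$ is independent of $R_1$ and $R$.

Keep $R_1$ fixed. Since $E$ is embedded, $w=\delta$ on the domain of this integral when $R$ is large. Divide by $\delta=K(R)^{-N_0}$ and let $R\to\infty$. By \eqref{decay},
\[
\mu\big(E\cap\{R_1-1<|x|<R_1+1\}\big)\le C_1e^{-2\lambda t(R_1)} .
\]
But $E$ is connected and unbounded, so it meets the sphere $|x|=R_1$. The sheet through such a point has area at least $cK(R_1)^{-n}$. For large $R_1$ this contradicts \eqref{decay}. Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{example}}

Put
\[
d=n-r,\qquad b=\frac2{r-1},\qquad v_*=b(d-2-b),\qquad \gamma=\frac{d-2}2-b .
\]
Condition \eqref{JL} implies $d-2>2rb$ and $rv_*<(d-2)^2/4$. In particular $\gamma>0$, and $\gamma^2=(d-2)^2/4-v_*$. We can therefore choose first $Y$ and then $v_1$ with
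\[
b<Y<\min\Big\{\frac{d-2}2,\frac{d-1}r\Big\},\qquad v_*<v_1<\min\Big\{Y(d-2-Y),\frac{(d-2)^2}{4r}\Big\}.
\]
Then $(r-1)v_1<\gamma^2$. Below, $\epsilon>0$ is small, and constants depend only on $n,r,Y,v_1$.

We look for a hypersurface of the form
\[
M=\{(x,\rho(x)\omega):x\in\R^d,\ \omega\in S^r\}\subset\R^d\times\R^{r+1},\qquad\rho>0 .
\]
Let $W=\sqrt{1+|D\rho|^2}$ and $\nu=(-D\rho,\omega)/W$. The principal curvatures are $\kappa_0=1/(\rho W)$, with multiplicity $r$, and the eigenvalues of
\[
B=-W^{-1}(I-W^{-2}D\rho\otimes D\rho)D^2\rho .
\]
The equation to be solved is
\begin{equation}\label{eq}
\sigma_{r+1}=\sum_{j\ge1}\binom r{j-1}\kappa_0^{r+1-j}\sigma_j(B)=1 .
\end{equation}

\emph{Step 1: the unit ball.} With $\rho=\epsilon\varphi$, equation \eqref{eq} takes the form
\[
-\Delta\varphi=\epsilon^{r-1}\varphi^r+\epsilon^2\mathcal N(\epsilon,\varphi,D\varphi,D^2\varphi),
\]
where $\mathcal N$ is smooth and vanishes to second order in $(D\varphi,D^2\varphi)$. The implicit function theorem in $C^{2,1/2}(\overline B_1)$ gives a unique solution near $1$ with $\varphi=1$ on $\partial B_1$. It is radial by uniqueness and smooth by elliptic regularity. With $s=|x|$,
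\begin{equation}\label{init}
\varphi=1+\epsilon^{r-1}\Big(\frac{1-s^2}{2d}+o(1)\Big)\quad\text{in }C^2(\overline B_1).
\end{equation}

\emph{Step 2: continuation to $s\ge1$.} For radial $\rho$, the eigenvalues of $B$ are $\kappa_1=-\rho'/(sW)$, with multiplicity $d-1$, and $\kappa_2=-\rho''/W^3$. Equation \eqref{eq} becomes the ordinary differential equation
\[
\kappa_2\,p_1(\kappa_1/\kappa_0)+(d-1)\kappa_1\,p_2(\kappa_1/\kappa_0)=(\rho W)^r ,
\]
where $p_1$ and $p_2$ are polynomials with value $1$ at $0$. Introduce
\[
u=-s\rho'/\rho,\qquad v=s^2\rho^{r-1},
\]
and let a dot denote $s\,\frac d{ds}$. As long as $0\le u\le Y$, we have $\rho\le\epsilon$. Then $\kappa_1/\kappa_0=\rho^2u/s^2$ and $\rho'^2=\rho^2u^2/s^2$ are $O(\epsilon^2)$. So the equation is regular, and it gives
\begin{equation}\label{system}
\dot u=u^2-(d-2)u+v+O(\epsilon^2)(u+v),\qquad \dot v=(r-1)(b-u)v .
\end{equation}
By \eqref{init}, $u(1)=\epsilon^{r-1}(1/d+o(1))$ and $v(1)=\epsilon^{r-1}$. Since $v_1>v_*>\gamma b$, the trajectory starts in
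\[
\mathcal R=\{0<u<Y,\quad 0<v<v_1,\quad v<v_1-\gamma(b-u)\}.
\]
It cannot leave $\mathcal R$, for the following reasons.
\begin{itemize}
\item The value $v=0$ is not reached in finite time.
\item On $u=0$ we have $\dot u>0$. On $u=Y$ we have $\dot u<0$, because $v_1<Y(d-2-Y)$.
\item On $v=v_1$, $u>b$, we have $\dot v<0$.
\item On $v=v_1-\gamma\zeta$, where $\zeta=b-u\ge0$, we have
\[
\dot u=v_1-v_*+\gamma\zeta+\zeta^2+O(\epsilon^2)>\gamma\zeta,\qquad \dot v\le(r-1)v_1\zeta\le\gamma^2\zeta .
\]
So $v-\gamma u$ is strictly decreasing there.
\end{itemize}
Thus $\rho$ is a smooth positive solution on all of $\R^d$, and $M$ is properly embedded. For $s\ge1$, \eqref{system} gives $|B|\le C\rho/s^2$. Together with \eqref{init}, this shows that on all of $\R^d$
\begin{equation}\label{bounds}
\rho\le2\epsilon,\qquad |D\rho|\le C\epsilon,\qquad s^2\rho^{r-1}\le v_1,\qquad |B|\le\frac{C\epsilon}{1+s^2}.
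\end{equation}

\emph{Step 3: admissibility and curvature growth.} By \eqref{bounds}, $|B|/\kappa_0=O(\epsilon^2)$. Hence $\sigma_j=\binom rj\kappa_0^j(1+O(\epsilon^2))>0$ for $j\le r$, and $M$ is admissible.

From \eqref{system} and $rY<d-1$ we get
\[
\big(\log(u/v)\big)^{\displaystyle\cdot}\le-d+ru+2v/u+O(\epsilon^2)\le-1+2v/u+O(\epsilon^2).
\]
So the inequality $u<4v$, valid at $s=1$, persists. Then $\dot v\ge v(2-4(r-1)v)$, and $v$ has a positive lower bound on $[1,\infty)$. Therefore $\rho$ is comparable to $s^{-b}$ at infinity, and $|h|$ is comparable to $|X|^{2/(r-1)}$.

\emph{Step 4: stability.} Here $T=P_r$ is positive definite. Its eigenvalues in the $d$ directions orthogonal to the spheres $S^r$ equal $\kappa_0^r(1+O(\epsilon^2))$. Also
\[
\tr(Th^2)=\sigma_1-(r+2)\sigma_{r+2}\le(1+C\epsilon^2)r\kappa_0+C\kappa_0^r|B|^2 .
\]
The area element is $\rho^rW\,dx\,d\omega$. Discarding the derivatives along $S^r$ and using \eqref{bounds}, we obtain for every $\psi\in C_c^\infty(M)$
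\[
Q(\psi)\ge\int_{S^r}\int_{\R^d}\Big((1-C\epsilon^2)|D_x\psi|^2-\frac{rv_1+C\epsilon^2}{|x|^2}\,\psi^2\Big)dx\,d\omega .
\]
Hardy's inequality states that
\[
\int_{\R^d}|Df|^2dx\ge\frac{(d-2)^2}4\int_{\R^d}\frac{f^2}{|x|^2}\,dx\qquad\text{for }f\in C_c^\infty(\R^d).
\]
Since $rv_1<(d-2)^2/4$, it follows that $Q\ge0$ when $\epsilon$ is small. This proves Theorem \ref{example}. \qed

\end{document}
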